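\documentclass[hidelinks]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{lmodern}
\usepackage[english]{babel}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\ind}{\mathbf 1}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\E}{\mathbb{E}}

\title{Random positive semidefinite submatrices via Cholesky steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    Suppose a symmetric matrix $A \in [-1,1]^{n \times n}$ is at Frobenius distance $d>0$ from the positive semidefinite matrices with entries in $[-1,1]$. Nenadov and Verlinde recently proved that keeping each index independently with probability $p$ leaves a positive semidefinite principal submatrix with probability at most $42\sqrt{n}/(d\sqrt{p})$. We give a short elementary proof, which also replaces $42$ by $3$. It runs a Cholesky-type elimination along the sample, and uses nothing beyond the Cauchy-Schwarz inequality and telescoping sums.
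\end{abstract}

\section{Introduction}

For $A \in \mathbb{R}^{n \times n}$ and $I \subseteq [n]$, let $A_I$ be the matrix formed by the rows and columns of $A$ with indices in $I$. Spectral properties of such submatrices are the subject of the restricted invertibility theorem of Bourgain and Tzafriri \cite{BT}, and of the paving form of the Kadison-Singer problem, solved by Marcus, Spielman and Srivastava \cite{MSS}. For random $I$, estimates on the norm of $A_I$ were obtained, among others, by Rudelson and Vershynin \cite{RV} and by Tropp \cite{Tropp}.

Here we are concerned with the sign of the smallest eigenvalue. Let $\cS_n$ be the set of symmetric positive semidefinite $n \times n$ matrices with entries in $[-1,1]$, and put
\[
    d(A) = \min_{B \in \cS_n} \|A - B\|_F.
\]
Write $I \sim [n]_p$ if $I$ contains each element of $[n]$ independently with probability $p$. Nenadov and Verlinde \cite[Theorem 1.1]{NV} showed that every symmetric $A \in [-1,1]^{n \times n} \setminus \cS_n$ satisfies
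\begin{equation} \label{eq:NV}
    \Pr[A_I \succeq 0] \le \frac{42 \sqrt{n}}{d(A) \sqrt{p}}.
\end{equation}
Their proof separates $A$ from $\cS_n$ by a hyperplane, reaches $I$ by repeated random halving, and returns through the scales with a dense model lemma. That lemma, which builds on work of Bender and Krauthgamer \cite{BK}, combines a second separation argument, Gaussian averaging and the contraction inequality of Ledoux and Talagrand. We avoid all of these steps, and obtain the following.

\begin{theorem} \label{thm:main}
    Suppose $A \in [-1,1]^{n \times n}$ is symmetric and $A \not\succeq 0$. If $p \in (0,1]$ and $I \sim [n]_p$, then
    \[
        \Pr[A_I \succeq 0] \le \frac{9n}{d(A)^2 \, p}.
    \]
\end{theorem}

A probability is at most its own square root, so Theorem \ref{thm:main} implies \eqref{eq:NV} with $3$ in place of $42$. The main point is the proof: up to the constant, Theorem \ref{thm:main} can also be recovered from \eqref{eq:NV} by independent repetition.

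The question comes from property testing. Bakshi, Chepurko, and Jayaram \cite{BCJ} showed that reading $\tilde O(\varepsilon^{-4})$ entries is enough to tell a matrix in $\cS_n$ from a symmetric matrix in $[-1,1]^{n \times n}$ at squared Frobenius distance at least $\varepsilon n^2$ from the positive semidefinite cone, and that a non-adaptive test has to read $\tilde\Omega(\varepsilon^{-2})$ entries. Nenadov and Verlinde deduced from \eqref{eq:NV} that a random principal submatrix of order $O(\varepsilon^{-1})$ is enough. Our argument gives this with a small explicit constant.

\begin{cor} \label{cor:test}
    Suppose $\varepsilon > 0$ and $A \in [-1,1]^{n \times n}$ is symmetric with $d(A)^2 \ge \varepsilon n^2$. Then a uniformly random set $I \subseteq [n]$ of size $\min\{n, \lceil 18/\varepsilon \rceil\}$ satisfies $\Pr[A_I \succeq 0] \le 1/2$.
\end{cor}

\paragraph{Proof overview.}
Let $\varepsilon = d(A)^2/n^2$, and let $y, x_1, x_2, \ldots$ be independent uniformly random indices. Having seen $x_1, \ldots, x_t$, we use the corresponding columns of $A$ to build an approximation $B^{(t)} \in \cS_n$, and compare it with $A$ at the entry $(y, x_{t+1})$. This entry is independent of $B^{(t)}$, so the expected squared error is at least $\varepsilon$ in every step. On the other hand, as long as $y, x_1, x_2, \ldots$ span a positive semidefinite submatrix, the squared errors add up to at most the $y$th diagonal entry of $A$, hence to at most $1$. The submatrix should therefore stop being positive semidefinite within $O(\varepsilon^{-1})$ steps.

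When $A$ itself is positive semidefinite, the idea of paying for off-diagonal error with the diagonal is well known. It drives the analysis of randomly pivoted Cholesky by Chen, Epperly, Tropp, and Webber \cite{CETW} and, phrased in terms of conditional covariances, the correlation rounding of Barak, Raghavendra, and Steurer \cite{BRS}; see Anderson, Bakshi, and Hopkins \cite{ABH} for an interpretation of the latter as online learning. Exposing a sample one element at a time, while discarding the indices which can no longer extend it, is familiar from graph property testing \cite{AK,BS}. What we add is that the elimination can be run on a matrix which is not positive semidefinite, and that the steps in which it fails contribute only a telescoping sum.

\paragraph{Use of AI.} The proof and the text of this note were produced by Claude, an AI system.

\section{Preliminaries}

We write $M(i,j)$ and $v(i)$ for the entries of a matrix $M$ and a vector $v$. From now on, $M_I$ is padded with zeros to an $n \times n$ matrix, which does not affect whether it is positive semidefinite. In particular, $M_\emptyset = 0 \succeq 0$. If $M_I \succeq 0$ and $J \subseteq I$, then $M_J \succeq 0$.

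For a symmetric $M \succeq 0$, the Cauchy-Schwarz inequality reads
\begin{equation} \label{eq:CS}
    (z^\top M w)^2 \le (z^\top M z)(w^\top M w) \quad \text{for all } z, w \in \mathbb{R}^n.
\end{equation}
It gives $M(i,j)^2 \le M(i,i) M(j,j)$, so such a matrix lies in $\cS_n$ as soon as its diagonal entries are at most~$1$. It also gives the following lemma, which is a step of Cholesky elimination without the division by the pivot.

\begin{lemma} \label{lemma:step}
    If $M \in \cS_n$ and $v$ is a column of $M$, then $M - vv^\top \in \cS_n$.
\end{lemma}
\begin{proof}
    Let $v$ be the $i$th column. By \eqref{eq:CS}, every $z \in \mathbb{R}^n$ satisfies $(z^\top v)^2 \le (z^\top M z)\, M(i,i) \le z^\top M z$. Thus $M - vv^\top \succeq 0$, and subtracting $vv^\top$ does not increase any diagonal entry.
\end{proof}

\section{Constructing the approximations}

We now define the matrices $B^{(t)}$ from the overview. No randomness is involved at this stage.

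\begin{lemma} \label{lemma:approx}
    Fix a symmetric $A \in [-1,1]^{n \times n}$. To each sequence $x_1, x_2, \ldots \in [n]$ one can assign matrices $B^{(0)}, B^{(1)}, \ldots \in \cS_n$, with $B^{(t)}$ determined by $x_1, \ldots, x_t$, so that the following holds. If $y \in [n]$, $m \ge 1$, and $J = \{y, x_1, \ldots, x_m\}$ satisfies $A_J \succeq 0$, then
    \[
        \sum_{t=0}^{m-1} \left( A(y, x_{t+1}) - B^{(t)}(y, x_{t+1}) \right)^2 \le 1.
    \]
\end{lemma}
\begin{proof}
    Start with $R^{(0)} = A$. For $t \ge 1$, let $v_t$ be the column of $R^{(t-1)}$ with index $x_t$, and set
    \[
        R^{(t)} = R^{(t-1)} - v_t v_t^\top.
    \]
    For $t \ge 0$, define
    \[
        C_t = \{ i \in [n] : R^{(t)}(i,i) \ge 0 \}
        \quad \text{and} \quad
        B^{(t)} = \bigl( A - R^{(t)} \bigr)_{C_t}.
    \]
    The matrix $A - R^{(t)} = \sum_{s=1}^t v_s v_s^\top$ is positive semidefinite, and for $i \in C_t$ its $i$th diagonal entry is at most $A(i,i) \le 1$. Hence $B^{(t)} \in \cS_n$.

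    Now suppose $A_J \succeq 0$, that is, $R^{(0)}_J \in \cS_n$. For $1 \le t \le m$ we have $x_t \in J$, so $R^{(t)}_J = R^{(t-1)}_J - vv^\top$, where $v$ is the column of $R^{(t-1)}_J$ with index $x_t$. By Lemma \ref{lemma:step} and induction, $R^{(t)}_J \in \cS_n$ for all $0 \le t \le m$. For these $t$ we thus have $J \subseteq C_t$, which means that $A - B^{(t)}$ agrees with $R^{(t)}$ on $J \times J$. The sum in the statement therefore equals
    \[
        \sum_{t=0}^{m-1} R^{(t)}(y, x_{t+1})^2 = \sum_{t=1}^{m} v_t(y)^2 = A(y,y) - R^{(m)}(y,y) \le 1. \qedhere
    \]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
    Put $\varepsilon = d(A)^2/n^2 > 0$. Choose $y, x_1, x_2, \ldots \in [n]$ independently and uniformly at random, with repetitions allowed, and take $B^{(t)}$ from Lemma \ref{lemma:approx}. For $t \ge 0$, consider the events
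    \[
        E_t = \left\{ A_{\{x_1, \ldots, x_t\}} \succeq 0 \right\}
        \quad \text{and} \quad
        F_t = \left\{ A_{\{y, x_1, \ldots, x_{t+1}\}} \succeq 0 \right\},
    \]
    and let $q_t = \Pr[E_t]$. The sequence $q_t$ is non-increasing, $F_t \subseteq E_t$, and $\Pr[F_t] = q_{t+2}$.

    Let
    \[
        \Delta_t = \left( A(y, x_{t+1}) - B^{(t)}(y, x_{t+1}) \right)^2 \le 4.
    \]
    Conditioning on $x_1, \ldots, x_t$ determines both $E_t$ and $B^{(t)}$, and leaves $(y, x_{t+1})$ uniform in $[n]^2$. As $B^{(t)} \in \cS_n$, the conditional expectation of $\Delta_t$ is $\|A - B^{(t)}\|_F^2 / n^2 \ge \varepsilon$. It follows that
    \begin{equation} \label{eq:one_step}
        \varepsilon q_t \le \E[\Delta_t \ind_{E_t}] \le \E[\Delta_t \ind_{F_t}] + 4 (q_t - q_{t+2}).
    \end{equation}
    Fix $k \ge 0$. We always have $\sum_{t=0}^k \Delta_t \ind_{F_t} \le 1$: either the sum is zero, or we apply Lemma \ref{lemma:approx} with the largest $m \le k+1$ for which $F_{m-1}$ occurs. Summing \eqref{eq:one_step} over $0 \le t \le k$ thus gives
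    \[
        \varepsilon (k+1) q_k \le \varepsilon \sum_{t=0}^k q_t \le 1 + 4(q_0 + q_1) \le 9.
    \]

    It remains to change the sampling model. For $k \le n$, let $I_k$ be chosen uniformly among the $k$-element subsets of $[n]$ which contain $\{x_1, \ldots, x_k\}$. By symmetry, $I_k$ is a uniformly random $k$-element subset of $[n]$, and
    \begin{equation} \label{eq:fixed_size}
        \Pr[A_{I_k} \succeq 0] \le q_k \le \frac{9}{\varepsilon (k+1)}.
    \end{equation}
    The set $I \sim [n]_p$ is also uniform once its size is given. Using $\frac{1}{k+1}\binom{n}{k} = \frac{1}{n+1}\binom{n+1}{k+1}$, we conclude
    \[
        \Pr[A_I \succeq 0]
        \le \frac{9}{\varepsilon} \sum_{k=0}^n \binom{n}{k} \frac{p^k (1-p)^{n-k}}{k+1}
        = \frac{9}{\varepsilon} \cdot \frac{1 - (1-p)^{n+1}}{p(n+1)}
        \le \frac{9n}{d(A)^2 \, p}. \qedhere
    \]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:test}]
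    Since $d(A) > 0$, we have $A \not\succeq 0$, which settles the case $|I| = n$. Otherwise $|I| \ge 18 n^2 / d(A)^2$, and \eqref{eq:fixed_size} with $k = |I|$ gives the claim.
\end{proof}

\end{document}
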